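\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\EXP}{\mathbf e}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\bf\large A direct proof of the characterization of unitary processes\\
with independent and stationary increments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sahu and Sinha proved that, under domain conditions, a weakly continuous
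Gaussian unitary process with stationary independent increments is
unitarily equivalent to the unique unitary solution of a
Hudson--Parthasarathy equation with unbounded coefficients. We give a
short proof, which identifies the space of the process with a Fock space
and then differentiates the process there. No existence or unitarity
theorem for quantum stochastic differential equations is used, and two of
the domain conditions are not needed.
\end{abstract}

\section{Introduction}

Sch\"urmann \cite{s1,s2} showed that unitary processes on $\h\ot\HH$ with
stationary independent increments are governed by the equations of Hudson
and Parthasarathy (HP) \cite{hp}, provided they are weakly continuous and
$\dim\h<\infty$. For a Gaussian process the equation has no conservation
term and reads
\begin{equation}\label{intro}
dV_t=V_t\Big(G\,dt+\sum_{j}L_j\,a_j^\dag(dt)-\sum_{j}L_j^*\,a_j(dt)\Big),
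\qquad V_0=1 .
\end{equation}
Gaussian processes with separable $\h$ and bounded coefficients are
treated in \cite{SSS}, and without stationarity in \cite{JSS}. For
evolutions given on Fock space from the outset, see \cite{j,ajl,f,lw}.

The case of unbounded coefficients is due to Sahu and Sinha \cite{SS}, and
theirs is the only proof known to us. It obtains a contractive solution of
\eqref{intro} from bounded approximations and the theory of Mohari and
Fagnola \cite{moh,f}. Unitarity comes from two Feller conditions and time
reversal. The vacuum is then shown to be cyclic by an induction over the
particle number, and finally the solution is compared with the given
process.

Here the order is reversed. Riemann sums of the centred increments of the
given process converge to one-particle vectors, and these embed a Fock
space in $\HH$ (Lemma \ref{roots}). The embedding is onto because two
semigroups agree on a core (Proposition \ref{fock}). We \emph{define} $V$
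by carrying the process over to Fock space. Unitarity, cyclicity and the
equivalence are then automatic, and \eqref{intro} is checked by a
first-order expansion. This proves the theorem of \cite{SS} with two of
its hypotheses deleted (Theorem \ref{main}). Besides elementary semigroup
theory, we use only the two basic facts on stochastic integrals recalled
in Section \ref{qsc}.

Several ingredients have earlier sources. The noise space, the
coefficients, and the use of $U+U^*-2=-(U-1)^*(U-1)$ with the Gaussian
condition come from \cite{SSS,SS}. The vectors of Lemma \ref{roots} are
\emph{roots} in the sense of Bhat, Lindsay and Mukherjee \cite{blm}, who
show that roots generate a Fock subsystem of a product system. Related
limits over partitions occur in \cite{ssv}, and we embed Fock space
through the toy Fock spaces of \cite{ap}. The link between cores and
conservativity goes back to Davies \cite{dav}. Differentiating a cocycle
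between exponential vectors is the method of \cite{ajl,f,lw}, and the
uniqueness argument is Mohari's \cite{moh}. Everything we need from these
works is proved below.

\section{Notation and Preliminaries}

Hilbert spaces are complex and separable, and inner products are linear on
the right. We fix an orthonormal basis $\{e_m\}$ of $\h$. For
$A\in\B(\h\ot\mathcal K)$, define $A(u,v)\in\B(\mathcal K)$ and
$A[\xi,\zeta]\in\B(\h)$ by
\[
\la\xi,A(u,v)\zeta\ra=\la u,A[\xi,\zeta]v\ra=\la u\ot\xi,A(v\ot\zeta)\ra .
\]
Ampliations are not shown. If $A$ acts on $\h\ot\mathcal K_1$ and $B$ on
$\h\ot\mathcal K_2$, then
\begin{equation}\label{prod}
(AB)[\xi_1\ot\xi_2,\zeta_1\ot\zeta_2]=A[\xi_1,\zeta_1]\,B[\xi_2,\zeta_2].
\end{equation}
The letters $I,J,K$ denote intervals $[s,t)\subseteq\mathbb R_+$, and $|I|$
is the length of $I$. We call $I,J$ \emph{adjacent} if $J$ begins where
$I$ ends. Partitions are finite.

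The next lemma turns a weak derivative into a strong one.

\begin{lema}\label{weakstrong}
Let $S_t$ be a $C_0$-semigroup of contractions on $\h$ with generator $A$.
Let $B_t\in\B(\h)$ satisfy $B_{s+t}=B_sS_t+S_sB_t$, and $\|B_t\|\to0$ as
$t\to0$. Let $v\in\D(A)$ and $z\in\h$. If
$t^{-1}\la u,B_tv\ra\to\la u,z\ra$ as $t\to0$ for every $u\in\D(A^*)$,
then $t^{-1}B_tv\to z$ in norm.
\end{lema}

\begin{proof}
The identity $B_{s+t}-B_s=B_s(S_t-1)+S_sB_t$ shows that $B$ is strongly
continuous. Since $S_s^*$ preserves $\D(A^*)$, it also shows that, for
$u\in\D(A^*)$, the function $s\mapsto\la u,B_sv\ra$ has the continuous
right derivative $\la u,B_sAv+S_sz\ra$. Hence
$B_tv=\int_0^t(B_sAv+S_sz)\,ds$. Divide by $t$.
\end{proof}

\subsection{Symmetric Fock Space and Quantum Stochastic Calculus}\label{qsc}

Let $\kk$ be a Hilbert space with orthonormal basis $\{E_j\}$, and let
$\kk_0$ be the linear span of this basis. Write $\Gamma_I$ for the
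symmetric Fock space over $L^2(I,\kk)$, and $\Gamma=\Gamma_{\mathbb R_+}$.
Then $\Gamma_{I\cup J}=\Gamma_I\ot\Gamma_J$ for adjacent $I,J$. The
exponential vectors $\EXP(f)$ depend continuously on $f$ and satisfy
$\la\EXP(f),\EXP(g)\ra=e^{\la f,g\ra}$. Their span is denoted by
$\mathcal E$. Step functions are right continuous and compactly supported.
The $\kk_0$-valued ones are dense in $L^2(\mathbb R_+,\kk)$, so their
exponential vectors are total. For $c\in\kk$ we view $c1_I$ as a
one-particle vector. As $|I|\to0$,
\begin{equation}\label{exp}
\|\EXP(c1_I)-\EXP(0)\|=O(|I|^{1/2}),\qquad
\|\EXP(c1_I)-\EXP(0)-c1_I\|=O(|I|).
\end{equation}

Let $a_j,a_j^\dag$ be the annihilation and creation processes of $E_j$,
and put $f_j=\la E_j,f(\cdot)\ra$. Let $V_r$ be an adapted, strongly
measurable family of contractions on $\h\ot\Gamma$, and let $R_j$ be
operators in $\h$ defined on a vector $v$. We use two standard facts
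\cite{krp,lin}, valid for $f,g\in L^2(\mathbb R_+,\kk)$.
\begin{description}
\item[Q1] $\big(\int_0^tV_rR_j\,a_j(dr)\big)v\ot\EXP(g)
=\int_0^tg_j(r)\,V_r(R_jv\ot\EXP(g))\,dr$.
\item[Q2] If $\sum_j\|R_jv\|^2<\infty$, the series
$\sum_j\big(\int_0^tV_rR_j\,a_j^\dag(dr)\big)v\ot\EXP(g)$ converges in
norm. The inner product of $u\ot\EXP(f)$ with its sum is
\[
\int_0^t\sum_j\overline{f_j(r)}\,\la u\ot\EXP(f),V_r(R_jv\ot\EXP(g))\ra\,dr .
\]
\end{description}

\section{Unitary processes with stationary and independent increments}

We are given unitaries $U_{s,t}$, $0\le s\le t<\infty$, on $\h\ot\HH$ and
a unit vector $\Omega\in\HH$. Write $U_t=U_{0,t}$, $U_{[s,t)}=U_{s,t}$,
$U^{(0)}=U$ and $U^{(1)}=U^*$. Let $\A_I$ be the unital $*$-algebra
generated by the operators $U_J(u,v)$ with $J\subseteq I$ bounded and
$u,v\in\h$. The following hypotheses are those of \cite{SS}.

\begin{description}
\item[A1 (Evolution)] $U_{r,s}U_{s,t}=U_{r,t}$ for $r\le s\le t$.
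\item[A2 (Independence)] If $I,J$ are disjoint, $x\in\A_I$ and $y\in\A_J$,
then $xy=yx$ and
$\la\Omega,xy\Omega\ra=\la\Omega,x\Omega\ra\la\Omega,y\Omega\ra$.
\item[A3 (Stationarity)] Each moment
$\la\Omega,\prod_{i=1}^nU_I^{(\epsilon_i)}(u_i,v_i)\,\Omega\ra$ depends on
$I$ only through $|I|$.
\item[B$'$ (Weak continuity)] $\la\Omega,(U_t-1)(u,v)\Omega\ra\to0$ as
$t\to0$, for all $u,v\in\h$.
\item[C (Gaussian condition)]
$\la\Omega,\prod_{i=1}^3(U_t^{(\epsilon_i)}-1)(u_i,v_i)\,\Omega\ra=o(t)$
as $t\to0$, for all $u_i,v_i\in\h$ and $\epsilon_i\in\{0,1\}$.
\item[D (Minimality)] The vectors
$U_{I_1}(u_1,v_1)\cdots U_{I_n}(u_n,v_n)\Omega$, with $I_1,\dots,I_n$
disjoint and in increasing order, are total in $\HH$.
\end{description}

For adjacent $I,J$, hypothesis A1 gives
\begin{equation}\label{cut}
U_{I\cup J}(u,v)=\sum_mU_I(u,e_m)\,U_J(e_m,v).
\end{equation}
The partial sums are bounded, and they and their adjoints converge
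strongly. Given a word in the generators of $\A_I$ and their adjoints, cut
all its intervals at all the endpoints that occur, and reorder commuting
factors. This exhibits the word as a strong limit of sums of
\emph{time-ordered words} $x_1\cdots x_n$. Here $x_k$ is a product of
operators $U_{K_k}^{(\epsilon)}(u,v)$, and the $K_k$ are disjoint.

\begin{rmrk}\rm
In \cite{SSS} the factorization in A2 is postulated for time-ordered
words, which is equivalent by the above. The notation of \cite{SS}
displays one factor per interval, but the condition is used there in the
form of \cite{SSS}. Indeed, the semigroup law for $Z_t$ below already
involves $U$ and $U^*$ on a common interval.
\end{rmrk}

Put $\HH_I=\overline{\A_I\Omega}$ and
$\HH_I^\circ=\HH_I\ominus\mathbb C\Omega$. By D, $\HH_{\mathbb R_+}=\HH$.

\begin{lema}\label{factor}
{\bf(i)} For adjacent $I,J$, the map $x\Omega\ot y\Omega\mapsto xy\Omega$
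$(x\in\A_I,\ y\in\A_J)$ identifies $\HH_I\ot\HH_J$ with $\HH_{I\cup J}$.
Under these identifications $U_I$ acts on $\h\ot\HH_I$ alone. The spaces
$\HH_I^\circ$ of disjoint intervals are orthogonal.

\noindent{\bf(ii)} For $r\ge0$ there is a unitary $\HH_I\to\HH_{I+r}$
which fixes $\Omega$ and carries $U_J$ to $U_{J+r}$ for all
$J\subseteq I$.
\end{lema}

\begin{proof}
(i) The map is isometric by A2 and onto by \eqref{cut}. The other
statements follow from A2.

(ii) By A2 and A3, translation preserves the vacuum expectation of
time-ordered words, hence of all words. So translating $x$ in $x\Omega$
defines the required unitary.
\end{proof}

All the constructions below are carried along by the unitaries in (ii).
In particular, estimates as $|I|\to0$ are uniform in the position of $I$.

\subsection{Expectation Semigroups}

Define operators on $\h$ and on the trace class $\B_1(\h)$ by
\[
T_t=U_t[\Omega,\Omega],\qquad
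Z_t\rho=\Tr_\HH\big[U_t(\rho\ot|\Omega\ra\la\Omega|)U_t^*\big].
\]
By A1 and Lemma \ref{factor}, these are contraction semigroups, and $Z_t$
preserves the trace. For $\epsilon=0,1$ and $v\in\h$,
\begin{equation}\label{cont}
\|(U_I^{(\epsilon)}-1)v\ot\Omega\|^2=2\re\la v,(1-T_{|I|})v\ra ,
\end{equation}
which tends to $0$ with $|I|$ by B$'$. Hence both semigroups are strongly
continuous. Their generators are denoted by $G$ and $\LL$.

\section{Construction of noise space}

In this section $\D\subseteq\D(G)$ is a dense subspace of $\h$ such that
\[
\N:=\operatorname{span}\{|w\ra\la v|:v,w\in\D\}\subseteq\D(\LL).
\]
Define the centred increments
\begin{align*}
Y_Iv&=(U_I-T_{|I|})\,v\ot\Omega\ \in\ \h\ot\HH_I^\circ,\\
y_I(u,v)&=(U_I-T_{|I|})(u,v)\,\Omega\ \in\ \HH_I^\circ .
\end{align*}
Then $Y_Iv=\sum_me_m\ot y_I(e_m,v)$ and
$\|Y_Iv\|^2=\|v\|^2-\|T_{|I|}v\|^2$. So, for $v\in\D(G)$,
\begin{equation}\label{bound}
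\|y_I(u,v)\|\le\|u\|\,\|Y_Iv\|,\qquad \|Y_Iv\|^2\le2|I|\,\|v\|\,\|Gv\| .
\end{equation}

\begin{pro}\label{noise}
There are a separable Hilbert space $\kk$ and a total family of vectors
$\eta(u,v)\in\kk$ $(u\in\h,\ v\in\D)$ such that
\begin{equation}\label{kernel}
\la\eta(u,v),\eta(p,w)\ra=\lim_{|I|\to0}|I|^{-1}\la y_I(u,v),y_I(p,w)\ra .
\end{equation}
The formula $Lv=\sum_me_m\ot\eta(e_m,v)$ defines a linear map
$L:\D\to\h\ot\kk$, and $\|Lv\|^2=\lim_{|I|\to0}|I|^{-1}\|Y_Iv\|^2$.
\end{pro}

\begin{proof}
For $|I|=t$,
\[
\la y_I(u,v),y_I(p,w)\ra
=\big\la p,\big(Z_t(|w\ra\la v|)-|T_tw\ra\la T_tv|\big)u\big\ra .
\]
So the limit in \eqref{kernel} exists and equals
\[
\big\la p,\big(\LL(|w\ra\la v|)-|Gw\ra\la v|-|w\ra\la Gv|\big)u\big\ra .
\]
A limit of Gram kernels is positive definite. Let $(\kk,\eta)$ be its
Kolmogorov decomposition. By \eqref{bound}, the sesquilinear map $\eta$ is
continuous on $\h\times\D$, where $\D$ has the graph norm of $G$. Hence
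$\kk$ is separable. Since $\Tr\LL(|v\ra\la v|)=0$,
\[
\sum_m\|\eta(e_m,v)\|^2=-2\re\la v,Gv\ra
=\lim_{t\to0}t^{-1}(\|v\|^2-\|T_tv\|^2).\qedhere
\]
\end{proof}

Fix an orthonormal basis $\{E_j\}$ of $\kk$ and write
$Lv=\sum_jL_jv\ot E_j$, so that $\la u,L_jv\ra=\la E_j,\eta(u,v)\ra$. The
vector $y_I(u,v)$ differs from $(U_I-1)(u,v)\Omega$ by $O(|I|)$. Thus
$\kk$ and the $L_j$ are the noise space and the coefficients of \cite{SS}.

To first order, the centred increments are additive in $I$. This is the
main step of the proof.

\begin{lema}\label{roots}
There are linear maps $b_I:\kk\to\HH_I^\circ$, for bounded $I$, such that

\noindent{\bf(i)} $\la b_Ic,b_Id\ra=|I|\la c,d\ra$, and
$b_{I\cup J}=b_I+b_J$ for adjacent $I,J$;

\noindent{\bf(ii)} for $u\in\h$ and $v\in\D$, both
$\|y_I(u,v)-b_I\eta(u,v)\|$ and $\|Y_Iv-(1\ot b_I)Lv\|$ are
$o(|I|^{1/2})$.
\end{lema}

\begin{proof}
Fix $u\in\h$ and $v\in\D$, and put $y_I=y_I(u,v)$ and
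$\kappa=\|\eta(u,v)\|^2$. We write $\varepsilon$ for nondecreasing
functions with $\varepsilon(0+)=0$ which depend only on $u,v$.

Let $K\subseteq I$, and let $\alpha,\beta$ be the lengths of the parts of
$I$ to the left and to the right of $K$. By \eqref{prod},
$U_I[\xi,\Omega]=T_\alpha U_K[\xi,\Omega]T_\beta$ for
$\xi\in\HH_K^\circ$. Therefore
\[
\la y_K,y_I\ra=\la y_K,\,y_K(T_\alpha^*u,T_\beta v)\ra .
\]
By \eqref{bound} and strong continuity, the vector
\[
y_K(T_\alpha^*u,T_\beta v)-y_K
=y_K((T_\alpha^*-1)u,T_\beta v)+y_K(u,(T_\beta-1)v)
\]
has norm at most $|K|^{1/2}\varepsilon(|I|)$. With \eqref{kernel}, it
follows that $\la y_K,y_I\ra$ and $\|y_K\|^2$ are both within
$|K|\,\varepsilon(|I|)$ of $|K|\kappa$. So for \emph{every} partition
$\pi$ of $I$, the sum $\sigma_\pi=\sum_{K\in\pi}y_K$ satisfies
\begin{equation}\label{refine}
\|y_I-\sigma_\pi\|^2
=\|y_I\|^2-2\re\sum_{K\in\pi}\la y_K,y_I\ra+\sum_{K\in\pi}\|y_K\|^2
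\le|I|\,\varepsilon(|I|).
\end{equation}

If $\pi'$ refines $\pi$, apply \eqref{refine} to each interval of $\pi$.
By orthogonality,
$\|\sigma_\pi-\sigma_{\pi'}\|^2\le|I|\,\varepsilon(\operatorname{mesh}\pi)$.
Hence $\sigma_\pi$ converges under refinement to a vector
$\sigma_I(u,v)\in\HH_I^\circ$, which is additive in $I$. By \eqref{kernel}
and orthogonality,
\[
\la\sigma_I(u,v),\sigma_I(p,w)\ra=|I|\,\la\eta(u,v),\eta(p,w)\ra .
\]
So $b_I\eta(u,v):=\sigma_I(u,v)$ extends to a map satisfying (i), and
\eqref{refine} gives the first estimate in (ii).

For the second, take components along the basis $\{e_m\}$. Each component
of $|I|^{-1/2}(Y_Iv-(1\ot b_I)Lv)$ tends to $0$. By Proposition
\ref{noise}, for every $M$,
\[
|I|^{-1}\sum_{m>M}\|y_I(e_m,v)\|^2\longrightarrow
\sum_{m>M}\|\eta(e_m,v)\|^2 .
\]
Thus
$\limsup|I|^{-1}\|Y_Iv-(1\ot b_I)Lv\|^2\le4\sum_{m>M}\|\eta(e_m,v)\|^2$.
Let $M\to\infty$.
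\end{proof}

\section{Hudson-Parthasarathy (HP) Flows and Equivalence}

The last hypothesis concerns domains.

\medskip
\noindent{\bf Assumption E.} There is a subspace
$\D\subseteq\D(G)\cap\D(G^*)$, which is a core for $G$, such that
\begin{description}
\item[E1] $\D\subseteq\D(L_j^*)$ for all $j$;
\item[E2] $\N=\operatorname{span}\{|w\ra\la v|:v,w\in\D\}$ is a core for
$\LL$.
\end{description}

\begin{rmrk}\rm
Assumption E of \cite{SS} contains two further requirements, which we do
not impose. One is that $\N$ be a core also for the generator $\LL'$ of
the analogue of $Z_t$ formed from $U_t^*$. The other, E3, is that
$L_j\D\subseteq\D$ and $\sum_j\|GL_jv\|^2<\infty$ for $v\in\D$.
\end{rmrk}

\begin{thm}\label{main}
Suppose that {\rm A1--A3, B$'$, C, D} and {\rm E} hold.

\noindent{\bf(i)} The HP equation
\begin{equation}\label{HP}
V_t=1+\int_0^tV_rG\,dr+\sum_j\int_0^tV_rL_j\,a_j^\dag(dr)
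-\sum_j\int_0^tV_rL_j^*\,a_j(dr)
\end{equation}
on $\D\ot\mathcal E$ has a unique unitary solution. For this solution both
series converge in norm on every vector of $\D\ot\mathcal E$.

\noindent{\bf(ii)} There is a unitary $\Xi:\HH\to\Gamma$ such that
$U_t=(1\ot\Xi)^*V_t(1\ot\Xi)$ for all $t\ge0$.
\end{thm}

For $v\in\D$, $c\in\kk$ and $d\in\kk_0$, put
$L_cv=\sum_j\overline{c_j}L_jv$ and $L_d^*v=\sum_jd_jL_j^*v$. Then
\[
\la u,L_cv\ra=\la u\ot c,Lv\ra\quad(u\in\h),\qquad
\la u,L_d^*v\ra=\la Lu,v\ot d\ra\quad(u\in\D).
\]
By Q1 and Q2, every contractive solution of \eqref{HP} satisfies
\begin{multline}\label{weak}
\la u\ot\EXP(f),(V_t-1)\,v\ot\EXP(g)\ra\\
=\int_0^t\la u\ot\EXP(f),V_r(G+L_{f(r)}-L_{g(r)}^*)\,v\ot\EXP(g)\ra\,dr
\end{multline}
for $u\in\h$, $v\in\D$ and $\kk_0$-valued step functions $f,g$. We
construct $\Xi$ and $V$ in Section \ref{equiv} and verify \eqref{HP} in
Section \ref{eqn}. In Section \ref{uniq} we show that \eqref{weak} has
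only one contractive solution.

\subsection{Unitary Equivalence}\label{equiv}

\begin{pro}\label{fock}
There are unitaries $\Theta_I:\Gamma_I\to\HH_I$ such that
$\Theta_{I\cup J}=\Theta_I\ot\Theta_J$ for adjacent $I,J$,
$\Theta_I\EXP(0)=\Omega$, and $\Theta_I(c1_I)=b_Ic$ for bounded $I$.
\end{pro}

\begin{proof}
\emph{Construction.} For a partition $\pi$ of a bounded interval $I$, let
\[
\Gamma_\pi=\bigotimes_{K\in\pi}
\big(\mathbb C\,\EXP(0)\oplus\{c1_K:c\in\kk\}\big)\subseteq\Gamma_I .
\]
These spaces increase under refinement, and their union is dense. Indeed,
the projection of $\EXP(c1_I)$ on $\Gamma_\pi$ has squared norm
$\prod_K(1+|K|\,\|c\|^2)$, which tends to $\|\EXP(c1_I)\|^2$. The same
then holds for every step function.

Map each factor into $\HH_K$ by $\EXP(0)\mapsto\Omega$ and
$c1_K\mapsto b_Kc$. By Lemma \ref{roots}(i), this gives isometries
$\Gamma_\pi\to\HH_I$ which are compatible with refinement. They extend to
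isometries $\Theta_I$ obeying the stated relations. For unbounded $I$,
take the limit over bounded subintervals.

\emph{Surjectivity.} Let $P_I$ be the projection of $\HH_I$ onto the range
of $\Theta_I$. For $I=[0,t)$ define
\[
Z_t^0\rho=\Tr_{\HH_I}\big[P_IU_I(\rho\ot|\Omega\ra\la\Omega|)U_I^*P_I\big].
\]
Since $P_{I\cup J}U_{I\cup J}=(P_IU_I)(P_JU_J)$ for adjacent $I,J$, Lemma
\ref{factor} shows that $Z^0_t$ is a contraction semigroup on $\B_1(\h)$.
For $v\in\h$,
\begin{equation}\label{defect}
\|(Z_t-Z_t^0)(|v\ra\la v|)\|_1=\|(1-P_I)U_I(v\ot\Omega)\|^2 ,
\end{equation}
because the cross terms vanish under the partial trace.

If $v\in\D$, then $T_tv\ot\Omega+(1\ot b_I)Lv$ is in the range of $P_I$.
So \eqref{defect} is $o(t)$ by Lemma \ref{roots}(ii). By polarization,
$\|Z_t\rho-Z_t^0\rho\|_1=o(t)$ for all $\rho\in\N$. Thus $Z^0$ is strongly
continuous, and its generator agrees with $\LL$ on $\N$. By E2 this
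generator extends $\LL$. A generator of a contraction semigroup has no
proper extension which is again one, so $Z^0=Z$.

Hence \eqref{defect} vanishes for all $v$ and $t$. After translation, this
says that $U_I(u,v)\Omega$ lies in the range of $\Theta_I$ for every
bounded $I$. The vectors in D are tensor products of such vectors, so
$\Theta_{\mathbb R_+}$ is onto. Each $\Theta_I$ is a tensor factor of
$\Theta_{\mathbb R_+}$, and is therefore onto as well.
\end{proof}

Put
\[
\Xi=\Theta_{\mathbb R_+}^*,\qquad V_I=(1\ot\Xi)U_I(1\ot\Xi)^*,\qquad
V_t=V_{[0,t)} .
\]
The relation in Theorem \ref{main}(ii) now holds by definition. Each $V_I$
is unitary and acts on $\h\ot\Gamma_I$ alone. From here on we identify
$\HH$ with $\Gamma$, so that $\Omega=\EXP(0)$ and $b_Ic=c1_I$.

For $v\in\h$ and $g\in L^2(\mathbb R_+,\kk)$,
\begin{multline}\label{strong}
\|(V_I^{(\epsilon)}-1)\,v\ot\EXP(g)\|\\
\le\|\EXP(g)\|\Big(\|(V_I^{(\epsilon)}-1)v\ot\Omega\|
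+2\|v\|\,\|\EXP(g1_I)-\Omega\|\Big),
\end{multline}
and this tends to $0$ with $|I|$ by \eqref{cont}. In particular $V_t$ is
strongly continuous.

\subsection{The HP Equation}\label{eqn}

Write $\delta=|I|$. Lemma \ref{roots}(ii) describes $V_I$ on the vacuum:
for $v\in\D$,
\begin{equation}\label{vac}
(V_I-1)\,v\ot\Omega=(T_\delta-1)v\ot\Omega+\sum_jL_jv\ot E_j1_I
+o(\delta^{1/2}),
\end{equation}
with a remainder orthogonal to $\h\ot\Omega$. The Gaussian condition
determines $V_I$ on one-particle vectors.

\begin{lema}\label{one}
{\bf(i)} For $v\in\h$ and $d\in\kk$,
$\|(V_I-1)\,v\ot d1_I\|=o(\delta^{1/2})$.

\noindent{\bf(ii)} For $v\in\D$, $c\in\kk$ and $d\in\kk_0$, in the norm of
$\h$,
\[
(V_I-1)[\EXP(c1_I),d1_I]\,v=-\delta L_d^*v+o(\delta).
\]
\end{lema}

\begin{proof}
(i) The left side is at most $2\delta^{1/2}\|v\|\,\|d\|$, so by linearity
and density we may take $d=\eta(p,w)$. By Lemma \ref{roots}(ii) we may
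then replace $d1_I$ by $x=(V_I-1)(p,w)\Omega$. Since
$(V_I-1)^*(V_I-1)=2-V_I-V_I^*$,
\begin{multline*}
\|(V_I-1)\,v\ot x\|^2\\
=-\sum_{\epsilon=0,1}\la\Omega,(V_I^*-1)(w,p)\,
(V_I^{(\epsilon)}-1)(v,v)\,(V_I-1)(p,w)\,\Omega\ra .
\end{multline*}
This is $o(\delta)$ by C.

(ii) By (i) and \eqref{exp}, it suffices to treat $c=0$. Put
\[
B_t=V_t[\Omega,d1_{[0,t)}],\qquad B_t'=V_t^*[\Omega,d1_{[0,t)}].
\]
Both have norm at most $t^{1/2}\|d\|$. Split $[0,s+t)$ into two intervals
and use \eqref{prod} and stationarity. This gives
\[
B_{s+t}=B_sT_t+T_sB_t,\qquad B'_{s+t}=B'_sT_t^*+T_s^*B'_t .
\]
We apply Lemma \ref{weakstrong} to each family in turn.

We have $\la u,B_t'v\ra=\la Y_{[0,t)}u,v\ot d1_{[0,t)}\ra$. So for
$u\in\D$, \eqref{vac} gives
\[
t^{-1}\la u,B_t'v\ra\to\la Lu,v\ot d\ra=\la u,L_d^*v\ra .
\]
By \eqref{bound},
$t^{-1}|\la u,B_t'v\ra|\le(2\|u\|\,\|Gu\|)^{1/2}\|v\|\,\|d\|$. As $\D$ is
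a core for $G$, the convergence to $\la u,L_d^*v\ra$ extends to all
$u\in\D(G)$. Since $v\in\D(G^*)$, Lemma \ref{weakstrong} with $S_t=T_t^*$
yields $t^{-1}B_t'v\to L_d^*v$ in norm.

Now let $u\in\D(G^*)$. Then
\[
\la u,(B_t+B_t')v\ra
=-\la(V_t-1)\,u\ot\Omega,\ (V_t-1)\,v\ot d1_{[0,t)}\ra .
\]
The first vector on the right is $O(t^{1/2})$ by \eqref{cont}, and the
second is $o(t^{1/2})$ by (i). Hence
$t^{-1}\la u,B_tv\ra\to-\la u,L_d^*v\ra$. Since $v\in\D(G)$, Lemma
\ref{weakstrong} with $S_t=T_t$ yields $t^{-1}B_tv\to-L_d^*v$ in norm.
\end{proof}

\begin{pro}\label{weakeq}
The process $V$ satisfies \eqref{weak}.
\end{pro}

\begin{proof}
Let $p\in\h$, $v\in\D$ and $c,d\in\kk_0$. We claim that
\begin{equation}\label{local}
\la p\ot\EXP(c1_I),(V_I-1)\,v\ot\EXP(d1_I)\ra
=\delta\,\la p,(G+L_c-L_d^*)v\ra+o(\delta).
\end{equation}
Write $\EXP(d1_I)=\Omega+d1_I+\zeta$, where $\|\zeta\|=O(\delta)$. By
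\eqref{vac} and \eqref{exp}, the term $\Omega$ contributes
$\delta\la p,(G+L_c)v\ra+o(\delta)$. By Lemma \ref{one}(ii), the term
$d1_I$ contributes $-\delta\la p,L_d^*v\ra+o(\delta)$. The last term is at
most $\|(V_I^*-1)\,p\ot\EXP(c1_I)\|\,\|v\|\,\|\zeta\|$, which is
$o(\delta)$ by \eqref{strong}. This proves \eqref{local}.

Put $X_t=V_t[\EXP(f),\EXP(g)]$, a strongly continuous family. If $f=c$ and
$g=d$ on $I=[t,t+\delta)$, then by \eqref{prod},
\[
X_{t+\delta}-X_t=e^{-\delta\la c,d\ra}\,X_t\,(V_I-1)[\EXP(c1_I),\EXP(d1_I)] .
\]
Take $p=X_t^*u$ in \eqref{local}. We find that the continuous function
$\la u,X_tv\ra$ has the piecewise continuous right derivative
$\la u,X_t(G+L_{f(t)}-L_{g(t)}^*)v\ra$. Integration gives \eqref{weak}.
\end{proof}

Hypothesis E1 gives no control of $L_j^*v$ as $j\to\infty$. To sum the
annihilation series on all of $\mathcal E$ we need one more estimate. It
can be skipped if $\dim\kk<\infty$, or if only test functions with
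finitely many nonzero components are wanted.

\begin{lema}\label{series}
Fix $v\in\D$ and $t>0$. For $\phi,g\in L^2(\mathbb R_+,\kk)$, where $\phi$
has finitely many nonzero components, put
\[
\Psi(\phi,g)=\int_0^tV_r\big(L_{\phi(r)}^*v\ot\EXP(g)\big)\,dr .
\]
Then $\|\Psi(\phi,g)\|\le2\,\|v\|\,\|\phi\|\,\|\EXP(g)\|$.
\end{lema}

\begin{proof}
By continuity we may assume that $\phi$ and $g$ are step functions.
Partition $[0,t)$ into intervals $I=[s,s')$ on which they are constant,
say $\phi=d$ and $g=c$. Let $p_I$ be the projection of $\Gamma_I$ onto the
line through $\xi_I=\EXP(c1_I)$, and put
\[
n_I=(1-p_I)(d1_I),\qquad \psi_I=v\ot n_I\ot\EXP(g1_{I^c}).
\]
Then $\sum_I\|\psi_I\|^2\le\|v\|^2\|\phi\|^2\|\EXP(g)\|^2$.

We have $n_I\perp\xi_I$ and $n_I=d1_I-O(\delta)\,\xi_I$. So Lemma
\ref{one}(ii) and \eqref{strong} give
$V_I[\xi_I,n_I]v=-\delta L_d^*v+o(\delta)$, and hence
\[
p_IV_I\psi_I=-\delta L_d^*v\ot\EXP(g)+o(\delta).
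\]
Therefore $\sum_IV_sp_IV_I\psi_I\to-\Psi(\phi,g)$ as the mesh tends to
$0$. Now
\[
V_sp_IV_I\psi_I=V_{s'}\psi_I-V_s(1-p_I)V_I\psi_I ,
\]
and each term on the right runs through an orthogonal family. To see this,
let $J=[r,r')$ lie to the right of $I$. First, $V_{[s',r')}\psi_J$ is in
the range of $p_I$ while $p_I\psi_I=0$, so
$V_{r'}\psi_J\perp V_{s'}\psi_I$. Second, $V_s(1-p_I)V_I\psi_I$ is in the
range of $p_J$, while $p_J$ annihilates $V_r(1-p_J)V_J\psi_J$.
Consequently
$\|\sum_IV_sp_IV_I\psi_I\|\le2(\sum_I\|\psi_I\|^2)^{1/2}$.
\end{proof}

\noindent{\bf Proof that $V$ solves \eqref{HP}.}
By Lemma \ref{series}, $\Psi(\cdot,g)$ extends to a bounded linear map on
$L^2(\mathbb R_+,\kk)$. These maps are locally uniformly bounded in $g$,
and $\Psi(\phi,g)$ is continuous in $g$ for a dense set of $\phi$. So
$\Psi$ is jointly continuous. By Q1, the annihilation series in \eqref{HP}
on $v\ot\EXP(g)$ is $\sum_j\Psi(g_jE_j,g)$, which converges in norm to
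$\Psi(g,g)$. The creation series converges by Q2, since
$\sum_j\|L_jv\|^2=\|Lv\|^2<\infty$.

Apply both sides of \eqref{HP} to $v\ot\EXP(g)$ and pair them with
$u\ot\EXP(f)$, where $f$ is a $\kk_0$-valued step function. The two
resulting functions of $g$ are continuous. By Proposition \ref{weakeq}
they agree on the $\kk_0$-valued step functions, so they agree everywhere.
The vectors $u\ot\EXP(f)$ are total, and \eqref{HP} follows. \qed

\subsection{Uniqueness}\label{uniq}

Let $V'$ be another weakly measurable family of contractions satisfying
\eqref{weak}. Fix $\kk_0$-valued step functions $f,g$, and expand the
entire function
\[
(V_t-V_t')[\EXP(\bar zf),\EXP(zg)]=\sum_{n\ge0}z^nX_t^{(n)} .
\]
By Cauchy's formula each $X^{(n)}_t$ is weakly measurable and bounded in
$t$. Put $X^{(-1)}=0$. Comparing coefficients in \eqref{weak} gives, for
$u\in\h$ and $v\in\D$,
\[
\la u,X_t^{(n)}v\ra=\int_0^t\big\la u,\ X_r^{(n)}Gv
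+X_r^{(n-1)}(L_{f(r)}-L_{g(r)}^*)v\big\ra\,dr .
\]
Suppose that $X^{(n-1)}=0$. Since $\D$ is a core for $G$, we get
$\la u,X_t^{(n)}v\ra=\int_0^t\la u,X_r^{(n)}Gv\ra\,dr$ for all
$v\in\D(G)$. In particular $X^{(n)}$ is weakly continuous, and
$r\mapsto\la u,X_r^{(n)}T_{t-r}v\ra$ has derivative zero on $[0,t]$. This
function vanishes at $r=0$, so $X_t^{(n)}=0$. By induction all the
coefficients vanish, and $z=1$ gives $V'=V$. Theorem \ref{main} is proved.
\qed

\begin{rmrk}\rm
The identification of $\HH$ with a Fock space in Proposition \ref{fock}
uses neither C nor E1. The Gaussian condition enters only in Lemma
\ref{one}(i), which is what excludes a conservation term.
\end{rmrk}

\begin{rmrk}\rm
The cyclicity of the vacuum for the HP flow is the step for which
\cite{SS} introduces E3. Here it is hypothesis D, carried over by $\Xi$.
\end{rmrk}

\end{document}
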